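# Simple spectrum for Hilbert schemes of $\mathcal A_n$ surfaces and the full DT/Hilb correspondence for $[\mathbb C^2/\mathbb Z_{n+1}]\times\mathbb P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Maulik–Oblomkov generation conjecture for the equivariant quantum cohomology of $\mathrm{Hilb}^m(\mathcal A_n)$, and Zhou's version of it for $\mathrm{Hilb}^m([\mathbb C^2/\mathbb Z_{n+1}])$. We prove more: for $m\ge2$, any single divisor of nonzero degree on the Hilbert–Chow curve has simple spectrum. It follows that Zhou's DT/Hilb correspondence holds for arbitrary insertions. The crepant resolution correspondence with $\mathcal A_n\times\mathbb P^1$ also holds for arbitrary insertions, equivariantly for the full two-dimensional torus.

## 1. Introduction

### 1.1. Setting

Let $n,m\ge1$ and $N=n+1$. Let $\mathcal S=[\mathbb C^2/\mathbb Z_N]$, and let $S=\mathcal A_n$ be the minimal resolution of $\mathbb C^2/\mathbb Z_N$. The torus $T=(\mathbb C^*)^2$ acts on both, with equivariant parameters $s_1,s_2$. Put
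$$\hbar=s_1+s_2,\qquad \Bbbk=\mathbb Q(s_1,s_2),\qquad X=\mathrm{Hilb}^m(\mathcal S),\qquad Y=\mathrm{Hilb}^m(S).$$
Here $X$ parametrizes substacks whose class is $m$ times the regular representation.

Let $\mathfrak M_\theta$ be the Nakajima variety of the cyclic quiver with vertices $0,\dots,n$, dimension vector $(m,\dots,m)$, framing $(1,0,\dots,0)$ and generic stability parameter $\theta$. Both $X$ and $Y$ are of this form ([Ku], [Z, §2.3]). Let $\mathcal V_0,\dots,\mathcal V_n$ be the tautological bundles. We write $*$ for the small $T$-equivariant quantum product, in which a curve class $\beta$ has weight $q^\beta=\prod_i q_i^{c_1(\mathcal V_i)\cdot\beta}$.

On $Y$, let $D_0=c_1(\mathcal O^{[m]})$. Let $\omega_1,\dots,\omega_n\in H^2(S)$ be dual to the exceptional curves, and let $D_j$ be the divisor on $Y$ induced by $\omega_j$. By [Z, §2.4], $c_1(\mathcal V_0)=D_0$ and $c_1(\mathcal V_j)=D_0+D_j$. Hence on $Y$
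$$q^\beta=Q^{D_0\cdot\beta}\prod_{j=1}^nQ_j^{D_j\cdot\beta},\qquad Q=q_0q_1\cdots q_n,\qquad Q_j=q_j. \tag{1}$$
Changing the equivariant lift of a divisor only adds a scalar to its multiplication operator.

Finally, $\langle\gamma_1,\dots,\gamma_r\rangle'_{\mathcal S\times\mathbb P^1}$ and $\langle\gamma_1,\dots,\gamma_r\rangle'_{S\times\mathbb P^1}$ denote the Donaldson–Thomas series of degree $m$ relative to $r$ fibres, divided by the degree zero series, as in [Z] and [MOb2].

### 1.2. Previous results

For $\mathbb C^2$, Okounkov and Pandharipande [OP1, OP2] computed quantum multiplication by the divisor, showed that it has simple spectrum, and deduced the DT/Hilb correspondence. Maulik and Okounkov computed the divisor operators of all quiver varieties and proved simple spectrum for framed sheaves on the plane [MO, Theorems 1.3.2 and 15.2.1].

For $Y$, Maulik and Oblomkov computed the divisor operators [MOb1]. They proved in [MOb2, §1.3] that
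$$\langle\gamma_1,\gamma_2,\gamma_3\rangle'_{S\times\mathbb P^1}=Q^m\int_Y\gamma_1*\gamma_2*\gamma_3\qquad\text{if $\gamma_3$ is $1$ or a divisor.} \tag{2}$$
The main theorem of Zhou [Z, Theorem 1.1] is
$$\langle\gamma_1,\gamma_2,\gamma_3\rangle'_{\mathcal S\times\mathbb P^1}=\int_X\gamma_1*\gamma_2*\gamma_3\qquad\text{if $\gamma_3$ is $1$ or a divisor.} \tag{3}$$
Zhou's crepant resolution theorem [Z, Theorem 1.2] has the same restriction on $\gamma_3$ and is stated for the antidiagonal subtorus of $T$.

In these papers, general insertions are treated only conditionally on the following statement ([MOb1]; see [M, §4.5] and [Z, §7.5]).

> **Generation conjecture.** The joint eigenspaces of the operators of quantum multiplication by divisors on $Y$ (respectively $X$) are one-dimensional.

The conjecture is also assumed in [Ch] and [ZZ], and I know of no earlier proof. Nesterov's wall-crossing gives a different approach to DT/Hilb comparisons [N1], and he has proved the Hilbert–Chow crepant resolution conjecture in exceptional curve classes for projective surfaces [N2]. These are comparison theorems, and they do not assert generation by divisors.

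### 1.3. New results

**Theorem A.** *Let $\theta$ be generic and let $D=\sum_{i=0}^na_ic_1(\mathcal V_i)$ with $a_i\in\mathbb Q$. Assume that $m\ge2$ and $\sum a_i\neq0$, or that $m=1$ and all $a_i>0$. Then $D*$ has pairwise distinct eigenvalues on $H_T^*(\mathfrak M_\theta)\otimes\Bbbk(q)$. The quantum cohomology ring is defined over $\Bbbk(q)$ and is generated by $D$.*

In particular, the generation conjecture holds for $X$ and $Y$, for all $m$ and $n$. For $m\ge2$, the class $D_0$ alone generates the quantum cohomology of $Y$.

**Theorem B.** *For all $r\ge3$ and all $\gamma_1,\dots,\gamma_r\in H^*_T(X)$,*
$$\langle\gamma_1,\dots,\gamma_r\rangle'_{\mathcal S\times\mathbb P^1}=\int_X\gamma_1*\cdots*\gamma_r .$$
*These series are rational functions of $q_0,\dots,q_n$.*

**Theorem C.** *The flop correspondence $F\colon H_T^*(X)\to H_T^*(Y)$ is an isomorphism of quantum cohomology rings over $\Bbbk(q)$ and preserves the Poincaré pairing. For all $r\ge3$ and all insertions, under the change of variables (1),*
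$$\langle\gamma_1,\dots,\gamma_r\rangle'_{\mathcal S\times\mathbb P^1}=Q^{-m}\langle F\gamma_1,\dots,F\gamma_r\rangle'_{S\times\mathbb P^1}\qquad\text{in }\mathbb Q(s_1,s_2,q_0,\dots,q_n).$$

Theorem A also removes the hypothesis from the GW/Hilb correspondence of [M, §4.5] and from the crepant resolution theorem for $[\mathrm{Sym}^m\mathcal A_n]$ in [Ch].

### 1.4. Method

At $Q_1=\dots=Q_n=0$, an eigenvalue on $Y$ is essentially a sum of $N$ eigenvalues for Hilbert schemes of $\mathbb C^2$, one for each fixed point of $S$. We show that the $N$ summands have disjoint sets of poles in the equivariant parameters. If two such sums agree, corresponding summands therefore differ by a rational function.

The main new step, Proposition 2.4, shows that distinct eigenvalues for $\mathbb C^2$ never differ by a rational function, except for partitions of size at most one. A first-order computation in $\hbar$ handles that exception.

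The inputs are the operator formulas of [OP1], [MOb1] and [MO] and, for the DT statements, (2), (3) and the degeneration formula. Expansion in $\hbar$, and the passage from generation to a full correspondence, are techniques taken from [OP1, OP2, MOb1].

## 2. Rigidity of the Okounkov–Pandharipande spectrum

Let $\Lambda=\bigoplus_m\Lambda_m$ be the ring of symmetric functions over $\mathbb C$, with power sums $p_h$ and Schur functions $s_\lambda$. For $h>0$ let $\alpha_{-h}=p_h$ and $\alpha_h=h\,\partial/\partial p_h$. Define
$$A=\frac12\sum_{a,b>0}(\alpha_{-a}\alpha_{-b}\alpha_{a+b}+\alpha_{-a-b}\alpha_a\alpha_b),\qquad B(y)=\sum_{h>0}\varphi_h(y)\,\alpha_{-h}\alpha_h,\qquad \varphi_h=\frac h2\,\frac{y^h+1}{y^h-1}.$$
The cut-and-join operator $A$ satisfies $As_\lambda=c(\lambda)s_\lambda$, where $c(\lambda)$ is the sum of the contents of $\lambda$.

We use the following standard facts [Mac, Chapter I]. Encode $\lambda$ by its set of *beads* $\mathfrak B(\lambda)=\{\lambda_j-j:j\ge1\}$.

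* Adding a ribbon of length $h$ moves a bead from a position $b$ to an empty position $b+h$. This increases $c$ by $hb+h(h+1)/2$.
* The vector $\alpha_{-h}s_\nu$ is the sum of $\pm s_\lambda$ over all such additions to $\nu$. In the Schur basis, $\alpha_h$ is the transpose of $\alpha_{-h}$.
* Removable ribbons of length $h$ correspond to hooks of length $h$.
* If $\lambda$ has $k$-core $\kappa$, then it has $(|\lambda|-|\kappa|)/k$ hooks of length divisible by $k$.

**Lemma 2.1.** *Suppose $c(\lambda)=c(\mu)$. The $(\lambda,\mu)$ entry of $\alpha_{-h}\alpha_h$ is zero if $\lambda\ne\mu$. If $\lambda=\mu$, it is the number of hooks of length $h$.*

*Proof.* The entry is a signed count of partitions $\nu$ from which both $\lambda$ and $\mu$ arise by adding an $h$-ribbon. Given $\nu$, the increase in $c$ determines the bead that is moved. So such a $\nu$ exists only if $\lambda=\mu$, and then each $\nu$ contributes $1$. ∎

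Let $L$ be a field and $c\in L$. For $0\ne f\in L[[\epsilon]][z]$, let $\mathrm{in}_cf$ be the homogeneous part of lowest degree in the variables $(z-c,\epsilon)$. This operation is multiplicative.

**Lemma 2.2.** *Let $A'=\mathrm{diag}(c_1,\dots,c_d)$ and $B'$ be matrices over $L$, with $B'_{ab}=0$ whenever $a\neq b$ and $c_a=c_b$. Let $f\in L[[\epsilon]][z]$ be a monic divisor of $\det(z-A'-\epsilon B')$. Then there is a set $J$ of $\deg f$ indices such that, for every $c$,*
$$\mathrm{in}_cf=\prod_{a\in J,\ c_a\ne c}(c-c_a)\prod_{a\in J,\ c_a=c}(z-c-\epsilon B'_{aa}). \tag{4}$$

*Proof.* First let $f$ be the determinant itself. The rows with $c_a=c$ consist of linear forms in $(z-c,\epsilon)$. At $(z,\epsilon)=(c,0)$, each other row has exactly one nonzero entry, the diagonal entry $c-c_a$. Expanding the determinant gives (4), with $J$ the set of all indices.

For general $f$, multiplicativity shows that $\mathrm{in}_cf$ is a nonzero constant times the product of a subset $J_c$ of these linear factors. Put $J=\bigcup_cJ_c$. Setting $\epsilon=0$ shows that $f|_{\epsilon=0}$ vanishes to order $|J_c|$ at $c$. Thus $f|_{\epsilon=0}=\prod_{a\in J}(z-c_a)$, which determines the constants. ∎

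Call the numbers $B'_{aa}$, $a\in J$, the *slopes* of $f$. By (4), their multiset depends only on $f$. The slopes of a product are those of its factors taken together.

Now fix $k\ge2$ and put
$$B_k=\sum_{j\ge1}\alpha_{-jk}\alpha_{jk},\qquad \bar\chi_m(z)=\det(z-A-\tau B_k\mid\Lambda_m)\in\mathbb C[\tau][z].$$
Monic factors of $\bar\chi_m$ over $\mathbb C(\tau)$ lie in $\mathbb C[\tau][z]$. By Lemmas 2.1 and 2.2, with $\tau$ in place of $\epsilon$, they have slopes.

**Lemma 2.3.** *To each $k$-core $\kappa$ one can attach a monic irreducible $P_\kappa\in\mathbb C(\tau)[z]$ of degree $k$ such that the following hold.*

1. *Each monic irreducible factor of $\bar\chi_m$ has all its slopes equal. The factors of slope $0$ are linear. The factors of slope $1$ are the $P_\kappa$ with $|\kappa|=m-k$, and each occurs exactly once.*
2. *If $P_\kappa(z-\ell)=P_{\kappa'}(z)$ for some $\ell\in\mathbb C(\tau)$, then $\kappa=\kappa'$.*

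*Proof.* The operator $A+\tau B_k$ preserves the span of the $s_\lambda\in\Lambda_m$ with a given $k$-core $\kappa$. On this block, every diagonal entry of $B_k$ equals $w=(m-|\kappa|)/k$. So all slopes of the characteristic polynomial of the block equal $w$. If $w=0$, the block has dimension one.

Suppose $w=1$. Let $b_1,\dots,b_k$ be the largest beads of $\kappa$ in the $k$ residue classes modulo $k$. They determine $\kappa$, because $\mathfrak B(\kappa)=\bigcup_i(b_i-k\mathbb Z_{\ge0})$. For large $M$, exactly $M$ beads are $\ge-M$, and this gives
$$b_1+\dots+b_k=-k(k+1)/2. \tag{5}$$
The block consists of the $k$ partitions obtained by moving some $b_i$ to $b_i+k$. On it, $A$ has the distinct eigenvalues
$$c_i=c(\kappa)+kb_i+k(k+1)/2,$$
and $B_k=\alpha_{-k}\alpha_k=vv^{t}$ for a vector $v$ with entries $\pm1$. The characteristic polynomial of the block is therefore
$$P_\kappa=\Pi-\tau\,\frac{d\Pi}{dz},\qquad \Pi=\prod_{i=1}^k(z-c_i).$$
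It is linear in $\tau$, and $\Pi$ has no repeated root, so it is irreducible.

For (2), compare coefficients of $z^{k-1}$ to see that $\ell$ is constant. Setting $\tau=0$ then shows that the sets $\{b_i\}$ for $\kappa$ and $\kappa'$ are translates of each other. By (5) they are equal, so $\kappa=\kappa'$. In particular the $P_\kappa$ are pairwise distinct, which completes the proof of (1). ∎

Let $\mathbb F=\mathbb C(x,y)$, put $\epsilon=x-x^{-1}$, and define
$$\chi_m(z)=\det(z-A-\epsilon B(y)\mid\Lambda_m)\in\mathbb F[z].$$

**Proposition 2.4.** *Let $e$ and $e'$ be roots of $\chi_m$ and $\chi_{m'}$ in an extension field of $\mathbb F$, where $\max(m,m')\ge2$. If $e'-e\in\mathbb F$, then $m=m'$, $e=e'$, and $e$ is a simple root of $\chi_m$.*

*Proof.* Put $\ell=e'-e$. Let $f$ and $g$ be the minimal polynomials of $e$ and $e'$, so that $g(z)=f(z-\ell)$. It suffices to prove
$$m=m'\qquad\text{and}\qquad fg\nmid\chi_m. \tag{6}$$
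Indeed, distinct monic irreducible factors are coprime, so (6) forces $f=g$. Then $\ell=0$ and $f^2\nmid\chi_m$.

*Step 1: choosing a root of unity.* Embed $\mathbb F$ in $\mathbb C(y)((\epsilon))$ using the branch $x=1+\epsilon/2+\cdots$. The coefficients of $f$ and $g$ are integral over $\mathbb C(y)[[\epsilon]]$, so they belong to that ring. Lemmas 2.1 and 2.2 give nonempty sets $J_f$ and $J_g$ of partitions of $m$ and $m'$ for which (4) holds. The slope attached to $\lambda$ is
$$H_\lambda=\sum_{\square\in\lambda}\varphi_{h(\square)}(y),$$
where $h(\square)$ is the hook length.

Let $k$ be the largest hook length occurring in any member of $J_f\cup J_g$. Then $k\ge2$. By symmetry we may assume that it occurs in a member of $J_f$. Let $\zeta$ be a primitive $k$-th root of unity.

*Step 2: letting $y\to\zeta$ and $\epsilon\to0$ together.* Put
$$\mathcal O=\mathbb C[y]_{(y-\zeta)},\qquad \tau=\frac{\zeta\epsilon}{y-\zeta}.$$
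The subring $\mathcal O[[\tau]]$ of $\mathbb C(y)[[\epsilon]]$ is regular local, hence integrally closed. It contains $x$ and $y$, so its fraction field contains $\mathbb F$. Denote by a bar the reduction $\mathcal O[[\tau]]\to\mathbb C[[\tau]]$ at $y=\zeta$.

The element $\epsilon\varphi_h$ lies in $\tau\mathcal O$. It reduces to $\tau$ if $k\mid h$, and to $0$ otherwise. Hence $\chi_m$ has coefficients in $\mathcal O[[\tau]]$ and reduces to the polynomial $\bar\chi_m$ of Lemma 2.3. By integral closedness, $f$ and $g$ also have coefficients in $\mathcal O[[\tau]]$. Comparing their subleading coefficients gives $\ell\in\mathcal O[[\tau]]$.

Elements of $\mathbb F\cap\mathcal O[[\tau]]$ reduce to elements of $\mathbb C(\tau)$. To see this, put $\rho=(x-1)/(y-\zeta)\in\mathcal O[[\tau]]$. Then $\mathbb F=\mathbb C(y,\rho)$ and $\bar\rho=\tau/(2\zeta)$. So every nonzero element of $\mathbb F$ has the form $(y-\zeta)^jU/V$, where $U,V\in\mathbb C[y,\rho]$ have nonzero reductions in $\mathbb C[\tau]$. If this element lies in $\mathcal O[[\tau]]$, then $j\ge0$ and its reduction is $0$ or $\bar U/\bar V$.

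Thus, in $\mathbb C(\tau)[z]$,
$$\bar f\mid\bar\chi_m,\qquad \bar g\mid\bar\chi_{m'},\qquad \bar g(z)=\bar f(z-\bar\ell).$$

*Step 3: comparing factors.* The initial forms (4) of $f$ and $g$, written in the variables $(z-c,\tau)$, have nonzero reductions. These reductions are therefore the initial forms of $\bar f$ and $\bar g$. Now $\epsilon H_\lambda$ reduces to $\tau$ times the number of hooks of $\lambda$ of length divisible by $k$. A nonempty partition has a unique longest hook. By the choice of $k$, all slopes of $\bar f$ and $\bar g$ are therefore $0$ or $1$, and $1$ is a slope of $\bar f$.

By Lemma 2.3(1), some $P_\kappa$ with $|\kappa|=m-k$ divides $\bar f$. Then $P_\kappa(z-\bar\ell)$ is an irreducible factor of $\bar g$ of degree $k\ge2$. It cannot have slope $0$, so it equals $P_{\kappa'}$ for some $\kappa'$ with $|\kappa'|=m'-k$. Lemma 2.3(2) gives $\kappa=\kappa'$.

Hence $m=m'$ and $P_\kappa^2\mid\bar f\bar g$. Since $P_\kappa^2\nmid\bar\chi_m$, this proves (6). ∎

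## 3. Poles of the eigenvalues for $\mathrm{Hilb}(\mathbb C^2)$

Let $t_1,t_2$ be the tangent weights of $\mathbb C^2$, let $Q$ be the quantum parameter, and put $y=-Q$. By [OP1, Theorem 1], quantum multiplication by $c_1(\mathcal O^{[m]})$ on $\mathrm{Hilb}^m(\mathbb C^2)$ is the following operator on $\Lambda_m$:
$$M=(t_1+t_2)\big(B(y)-m\varphi_1(y)\big)+\frac12\sum_{a,b>0}\big(t_1t_2\,\alpha_{-a}\alpha_{-b}\alpha_{a+b}-\alpha_{-a-b}\alpha_a\alpha_b\big). \tag{7}$$

For this variety and for $\mathfrak M_\theta$, the quantum product is defined without localization. Indeed, these varieties are projective over affine varieties, so the evaluation maps are proper.

Let $R$ be the ring obtained from $\mathbb Q[t_1,t_2]$ by inverting all forms $at_1-bt_2$ with $a,b$ **strictly positive** integers. It is essential below that $t_1$ and $t_2$ are not inverted.

**Lemma 3.1.** *Restriction to the fixed points is an isomorphism $H_T^*(\mathrm{Hilb}^m\mathbb C^2)\otimes R\to\prod_{|\lambda|=m}R$.*

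*Proof.* The equivariant cohomology is free, so the map is injective by localization. By Nakayama's lemma, it suffices to prove surjectivity over each residue field $L$ of $R$. The image is then a unital subalgebra of $\prod_\lambda L$, so it suffices to show that it separates the fixed points.

The Chern classes of $\mathcal O^{[m]}$ at $\lambda$ determine the multiset
$$W=\{it_1+jt_2:\ 0\le j<m,\ 0\le i<\lambda_{j+1}\}$$
of elements of $L$. We have $t_1\neq t_2$ in $L$, so by symmetry we may assume $t_1\ne0$. Then $\sigma=t_2/t_1$ is not a positive rational number. In the group ring of the additive group of $L$,
$$([t_1]-[0])\sum_{w\in W}[w]=\sum_{j=0}^{m-1}\big([\lambda_{j+1}t_1+jt_2]-[jt_2]\big).$$
So $W$ determines the multiset $\{\lambda_{j+1}+j\sigma:0\le j<m\}$. If $\sigma\notin\mathbb Q$, the class of an element modulo $\mathbb Z$ determines its index $j$. If $\sigma\in\mathbb Q_{\le0}$, the sequence is weakly decreasing and is recovered by sorting. In both cases $W$ determines $\lambda$. ∎

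Idempotents lift uniquely modulo $Q$ in a $Q$-adically complete commutative algebra. So the fixed-point idempotents lift to orthogonal idempotents $\pi_\lambda$ of the quantum ring over $R[[Q]]$, and these form a basis. Define $E_\lambda$ by $M\pi_\lambda=E_\lambda\pi_\lambda$. Then
$$E_\lambda(t_1,t_2;Q)\in R[[Q]],\qquad \det(z-M)=\prod_{|\lambda|=m}(z-E_\lambda). \tag{8}$$
The quantum ring is graded with $\deg Q=0$, and the lifting takes place in degree zero. Hence each $Q$-coefficient of $E_\lambda$ is homogeneous of degree one in $t_1,t_2$.

**Corollary 3.2.** *Let $\lambda,\mu$ be partitions of any sizes. If every $Q$-coefficient of $E_\lambda-E_\mu$ is a polynomial in $t_1,t_2$, then $\lambda=\mu$ or $\{\lambda,\mu\}=\{\varnothing,(1)\}$.*

*Proof.* By homogeneity, $E_\lambda-E_\mu=a(Q)t_1+b(Q)t_2$. The specializations $(t_1,t_2)=(1,0)$ and $(0,1)$ are defined on $R$. At these points (7) is triangular in the power sum basis, with diagonal entries rational in $Q$. By (8), $a$ and $b$ are rational functions.

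The specialization $(t_1,t_2)=(x,-x^{-1})$ is also defined on $R$. It turns $M+\epsilon m\varphi_1$ into $-A+\epsilon B$, which is conjugate to $A+\epsilon B$ by $p_h\mapsto-p_h$. So the elements
$$E_\nu(x,-x^{-1};-y)+\epsilon|\nu|\varphi_1\in\mathbb C(x)((y)),\qquad|\nu|=m,$$
are the roots of $\chi_m$, listed with multiplicity. The elements for $\nu=\lambda$ and $\nu=\mu$ differ by an element of $\mathbb F$. If either partition has size at least two, Proposition 2.4 gives $\lambda=\mu$. ∎

## 4. Simple spectrum on $\mathrm{Hilb}^m(\mathcal A_n)$

**Theorem 4.1.** *Let $m\ge2$ and $D=d_0D_0+\dots+d_nD_n$, with $d_j\in\mathbb Q$ and $d_0\ne0$. Then $D*$ has distinct eigenvalues on the equivariant quantum cohomology of $Y$.*

The surface $S$ has fixed points $o_1,\dots,o_N$, lying in toric charts $U_i\cong\mathbb C^2$ with weights
$$t_1^{(i)}=Ns_1-(i-1)\hbar,\qquad t_2^{(i)}=-Ns_1+i\hbar .$$
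The fixed points of $Y$ are the tuples of partitions $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^N)$ of total size $m$. Modulo $\hbar$, their tangent weights are $\pm h(\square)Ns_1\ne0$. So the classical fixed-point idempotents are defined over $R_0=\mathbb Q[s_1,s_2]_{(\hbar)}$.

Lift them to idempotents $\pi_{\boldsymbol\lambda}$ of the quantum ring over the completed Novikov ring with coefficients in $R_0$. Write $D*\pi_{\boldsymbol\lambda}=\mathcal E_{\boldsymbol\lambda}\pi_{\boldsymbol\lambda}$. We must show that the series $\mathcal E_{\boldsymbol\lambda}$ are pairwise distinct.

### 4.1. Curves contracted by the Hilbert–Chow morphism

The divisors $D_1,\dots,D_n$ are nef, so we may set $Q_1=\dots=Q_n=0$.

**Lemma 4.2.** *With $\omega=\sum_{j\ge1}d_j\omega_j$,*
$$\mathcal E_{\boldsymbol\lambda}\big|_{Q_1=\dots=Q_n=0}=d_0\sum_{i=1}^NE_{\lambda^i}\big(t_1^{(i)},t_2^{(i)};Q\big)+\sum_{i=1}^N|\lambda^i|\;\omega|_{o_i}.$$

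*Proof.* The class $D_1+\dots+D_n$ is pulled back from an ample class on $\mathrm{Sym}^mS$. So the curves that survive the specialization are those contracted by $Y\to\mathrm{Sym}^mS$. A $T$-fixed stable map of this kind lies over a cycle $\sum m_io_i$.

Consider the open subset of $\prod_i\mathrm{Hilb}^{m_i}(U_i)$ on which the supports are pairwise disjoint in $S$. Taking unions gives an equivariant étale map from this subset to $Y$. It identifies the fibres over $\sum m_io_i$, and it pulls $\mathcal O^{[m]}$ back to $\bigoplus_i\mathcal O^{[m_i]}$. Hence the contributions of these fibres to virtual localization agree.

By the product formula [B], the specialized quantum ring over $\Bbbk[[Q]]$ is therefore
$$\prod_{m_1+\dots+m_N=m}\ \bigotimes_{i}QH_T^*(\mathrm{Hilb}^{m_i}U_i),$$
with all quantum parameters equal to $Q$. On each factor, $D_0$ is the sum of the classes $c_1(\mathcal O^{[m_i]})$, and $D_j$ is the scalar $\sum_im_i\,\omega_j|_{o_i}$. By uniqueness of lifts, $\pi_{\boldsymbol\lambda}$ specializes to $\bigotimes_i\pi_{\lambda^i}$. ∎

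**Lemma 4.3.** *If $\mathcal E_{\boldsymbol\lambda}=\mathcal E_{\boldsymbol\mu}$, then for each $i$ either $\lambda^i=\mu^i$ or $\{\lambda^i,\mu^i\}=\{\varnothing,(1)\}$.*

*Proof.* Since $d_0\neq0$, Lemma 4.2 shows that every $Q$-coefficient of
$$\sum_i(E_{\lambda^i}-E_{\mu^i})\big(t^{(i)}_1,t^{(i)}_2;Q\big)$$
is a polynomial in $s_1,s_2$. By (8), the denominators in the $i$-th summand are products of the forms
$$at_1^{(i)}-bt_2^{(i)}=(a+b)(Ns_1-\xi\hbar),\qquad \xi=i-1+\frac b{a+b}\in(i-1,i).$$
These open intervals are disjoint, so different summands have coprime denominators. Each summand therefore has polynomial coefficients. Since $t^{(i)}_1,t^{(i)}_2$ are linearly independent, Corollary 3.2 applies. ∎

### 4.2. First order in $\hbar$

We recall the main theorem of [MOb1, §2]. The space $\bigoplus_mH_T^*(\mathrm{Hilb}^mS)\otimes R_0$ is identified with the part of the basic representation of $\widehat{\mathfrak{gl}}_N$ of weight zero for the diagonal matrices. Write $e_{ij}(k)=e_{ij}\otimes t^k$ and, as before, $y=-Q$. Then
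$$D*=D\cup{}+\hbar\Big(d_0Q\partial_Q+\sum_{j\ge1}d_jQ_j\partial_{Q_j}\Big)(\Omega_0+\Omega_+), \tag{9}$$
where $\Omega_0$ is independent of $Q_1,\dots,Q_n$ and
$$\Omega_+=\sum_{1\le i<j\le N}\ \sum_{k\in\mathbb Z}{:}e_{ji}(k)e_{ij}(-k){:}\ \log(1-y^kQ_i\cdots Q_{j-1}).$$
On this weight space, normal ordering subtracts the vacuum expectation value.

For a tuple $\boldsymbol\lambda$, let $V_i(y)=\sum_{\square\in\lambda^i}y^{\mathrm{content}(\square)}$. For $i\ne j$ put
$$G^{\boldsymbol\lambda}_{ij}(y)=V_i(y)+V_j(y^{-1})+(y-2+y^{-1})V_i(y)V_j(y^{-1}).$$
Note that $G^{\boldsymbol\lambda}_{ji}(y)=G^{\boldsymbol\lambda}_{ij}(y^{-1})$.

**Lemma 4.4.** *Modulo $\hbar$, the diagonal entry of $\sum_ky^k\,{:}e_{ji}(k)e_{ij}(-k){:}$ at the fixed point $\boldsymbol\lambda$ is $G_{ij}^{\boldsymbol\lambda}(y)$.*

*Proof.* Modulo $\hbar$, the Fock space is $\Lambda^{\otimes N}$, and the fixed-point classes are nonzero multiples of $\bigotimes_is_{\lambda^i}$ [MOb1, §3.2]. We orient the Young diagrams accordingly. The Nakajima operator of the $i$-th exceptional curve, which is $e_{ii}(k)-e_{i+1,i+1}(k)$, becomes $\alpha_k^{(i)}-\alpha_k^{(i+1)}$.

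This is the standard realization of the basic representation by $N$ free fermions [Fr]. The normalization of the Heisenberg algebra of scalar matrices is immaterial, since that algebra commutes with $\widehat{\mathfrak{sl}}_N$. In this realization, $e_{ij}(-k)$ is the signed sum over all ways of moving a bead from a position $a$ in $\mathfrak B(\lambda^j)$ to an empty position $a+k$ in $\mathfrak B(\lambda^i)$. The operator $e_{ji}(k)$ is its transpose.

The required coefficient of $y^k$ is therefore
$$\#\{a\in\mathfrak B(\lambda^j):a+k\notin\mathfrak B(\lambda^i)\}$$
minus the same count for empty partitions. Adding a box of content $c$ moves a bead from $c-1$ to $c$, so
$$\sum_{b\notin\mathfrak B(\lambda^i)}y^b=\frac1{1-y}-(1-y^{-1})V_i(y),\qquad \sum_{a\in\mathfrak B(\lambda^j)}y^{-a}=\frac y{1-y}+(1-y)V_j(y^{-1}).$$
Multiplying these series and subtracting $y/(1-y)^2$ gives $G_{ij}^{\boldsymbol\lambda}$. ∎

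*Proof of Theorem 4.1.* Because of the symplectic form, all quantum corrections on $Y$ are divisible by $\hbar$ [MOb1, §3.3]. By uniqueness of lifts, $\pi_{\boldsymbol\lambda}$ is congruent modulo $\hbar$ to the classical idempotent. In the fixed-point basis, the off-diagonal entries of $D*$ are also divisible by $\hbar$. Taking the $\boldsymbol\lambda$-component of the eigenvector equation gives
$$\mathcal E_{\boldsymbol\lambda}\equiv(D*)_{\boldsymbol\lambda\boldsymbol\lambda}\pmod{\hbar^2}.$$
By (9) and Lemma 4.4, for $i<j$ the coefficient of $Q_i\cdots Q_{j-1}$ in $\mathcal E_{\boldsymbol\lambda}$ is
$$-\hbar\,(d_0\,y\partial_y+d_i+\dots+d_{j-1})\,G_{ij}^{\boldsymbol\lambda}(y)\pmod{\hbar^2}.$$

Suppose $\mathcal E_{\boldsymbol\lambda}=\mathcal E_{\boldsymbol\mu}$. Since $d_0\ne0$, this differential operator kills at most one power of $y$. Therefore
$$G_{ij}^{\boldsymbol\lambda}-G_{ij}^{\boldsymbol\mu}\ \text{ has at most one nonzero term, for all }i\ne j. \tag{10}$$

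Assume $\boldsymbol\lambda\ne\boldsymbol\mu$. By Lemma 4.3, after possibly exchanging them, there is an $i$ with $\lambda^i=(1)$ and $\mu^i=\varnothing$. Since $m\ge2$, there is a $j\ne i$ with $\lambda^j\ne\varnothing$. Lemma 4.3 leaves two cases.

* If $\mu^j=\lambda^j$, the difference in (10) is $1+(y-2+y^{-1})V_j(y^{-1})$. As $V_j$ has a nonzero constant term, this has a term of positive degree and a term of negative degree.
* If $\lambda^j=(1)$ and $\mu^j=\varnothing$, the difference is $y+y^{-1}$.

Both cases contradict (10). ∎

**The case $m=1$.** Here $Y=S$. Let $\omega=\sum d_j\omega_j$ with all $d_j>0$. For $i<j$, localization on the exceptional curves gives
$$\omega|_{o_i}-\omega|_{o_j}\equiv\pm Ns_1(d_i+\dots+d_{j-1})\not\equiv0\pmod\hbar.$$
So classical multiplication by $\omega$ already has distinct eigenvalues, and hence so does $\omega*$.

## 5. Changing the stability condition

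The next proposition follows from the work of Maulik and Okounkov. We give the derivation because we need it for the full torus $T$. In this section, $\equiv$ means equality up to a scalar operator.

**Proposition 5.1.** *Let $\theta,\theta'$ be generic. The flop correspondence is an isomorphism $F\colon H_T^*(\mathfrak M_\theta)\to H^*_T(\mathfrak M_{\theta'})$ that preserves $1$ and the Poincaré pairing. The operators $c_1(\mathcal V_i)*$ have entries in $\Bbbk(q)$, and over this field*
$$F\circ\big(c_1(\mathcal V_i)*_\theta\big)\circ F^{-1}\equiv c_1(\mathcal V_i)*_{\theta'}.$$

*Proof.* We work with the Nakajima varieties $\mathfrak M_\theta(\mathbf v,\mathbf w)$ of an arbitrary quiver. Fix a vertex $i$, and let $\delta_i$ be a one-dimensional framing at $i$. Scale this extra framing by $\mathbb C^*$, with equivariant parameter $u$. The fixed locus in $\mathfrak M_\theta(\mathbf v,\delta_i+\mathbf w)$ is the disjoint union of
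$$Z_\beta=\mathfrak M_\theta(\beta,\delta_i)\times\mathfrak M_\theta(\mathbf v-\beta,\mathbf w),\qquad 0\le\beta\le\mathbf v,$$
and $Z_0=\mathfrak M_\theta(\mathbf v,\mathbf w)$. Let
$$\mathsf R(u)=\mathrm{Stab}_-^{-1}\mathrm{Stab}_+=1+\hbar\,\mathsf r/u+O(u^{-2})$$
be the $R$-matrix, written in blocks indexed by $\beta$. For $\beta\ne0$ put $C_\beta=\mathsf r_{0\beta}\,\mathsf r_{\beta0}\in\mathrm{End}\,H_T^*(Z_0)$.

We use three results of [MO]. The signs written $\pm$ in (b) and (c) depend on conventions, but not on the quiver or on $\mathbf v,\mathbf w,\theta,\beta$.

**(a) Flops** [MO, §§3.7, 4.10]. Deform the moment map equation along a generic line. The nonzero fibres do not depend on $\theta$. Specializing their diagonals to the zero fibre gives a $T$-invariant correspondence $F$, proper over both factors. It induces an isomorphism whose inverse is given by the transposed correspondence. Flops commute with stable envelopes, up to a change of polarization.

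It follows that $F$ preserves the pairing. Also $F(1)=1$, since proper pushforward commutes with specialization. A change of polarization conjugates $\mathsf R$ by a sign on each $Z_\beta$, and this does not affect $\mathsf R_{00}$ or $C_\beta$. Hence $F$ intertwines $\mathsf R_{00}(u)$ and each $C_\beta$ with their counterparts for $\theta'$.

**(b) Diagonal blocks** [MO, §4.9]. The triangularity of stable envelopes gives
$$\mathsf R_{00}(u)=\prod_\xi\Big(1\pm\frac{\hbar}{u\pm\xi+\mathrm{const}}\Big)+\frac{\hbar^2}{u^2}\sum_{\beta>0,\ \theta\cdot\beta<0}C_\beta+O(u^{-3}).$$
The product runs over the Chern roots $\xi$ of $\mathcal V_i$. It is the normalized ratio of the Euler classes of the two halves of the normal bundle of $Z_0$.

Taking the coefficient of $u^{-2}$, we find a universal sign $\eta'$ such that $F$ intertwines, up to scalars, the operators
$$c_1(\mathcal V_i)+\eta'\hbar\sum_{\beta>0,\ \theta\cdot\beta<0}C_\beta . \tag{11}$$

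**(c) Quantum multiplication** [MO, Theorem 1.3.2 and §5.3]. One has
$$c_1(\mathcal V_i)*\ \equiv\ c_1(\mathcal V_i)\pm\hbar\sum_{\theta\cdot\beta>0}\beta_i\,\frac{\tilde q^{\beta}}{1-\tilde q^{\beta}}\,e_\beta e_{-\beta}.$$
Here $\beta$ runs over the roots, positive or negative, of the Maulik–Okounkov Lie algebra. A sum over dual bases of the root spaces is understood. The variables $\tilde q$ differ from $q$ by signs that do not depend on $\theta$. The off-diagonal part of $\mathsf r$ is $\sum_\beta e_\beta\otimes e_{-\beta}$. The commutator of vectors in opposite root spaces is their pairing times a Cartan element, and this Cartan element acts on $H_T^*(\mathfrak M_\theta(0,\delta_i))$ by $\pm\beta_i$.

Thus for $\beta>0$ we have $C_\beta=\pm\beta_ie_\beta e_{-\beta}$ and $e_{-\beta}e_\beta\equiv e_\beta e_{-\beta}$. Rewrite the terms with negative roots using
$$-\frac{\tilde q^{-\beta}}{1-\tilde q^{-\beta}}=1+\frac{\tilde q^\beta}{1-\tilde q^\beta}.$$
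This gives, for a universal sign $\eta$,
$$c_1(\mathcal V_i)*\ \equiv\ c_1(\mathcal V_i)+\eta\hbar\sum_{\beta>0,\ \theta\cdot\beta<0}C_\beta+\eta\hbar\sum_{\beta>0}\frac{\tilde q^\beta}{1-\tilde q^\beta}\,C_\beta . \tag{12}$$
The sums are finite, and the omitted scalar is determined by $c_1(\mathcal V_i)*1=c_1(\mathcal V_i)$. So the operator is rational in $q$.

By (a), (11) and (12), it remains to check that $\eta=\eta'$. One example suffices. Take the quiver with one vertex and no edges, with $(\mathbf v,\mathbf w)=(1,2)$. Both chambers give $T^*\mathbb P^1$. Use only the torus scaling the fibres, and write $H=c_1(\mathcal V)$.

For a suitable lift of $H$, the quantum relation in the chamber $\theta>0$ is $H^2=q(H\pm\hbar)^2$. Put $g=q/(1-q)$. By (12), the characteristic polynomial of $H+\eta\hbar gC_1$ then has discriminant $4\hbar^2g(1+g)$.

By (11), classical multiplication in the other chamber is conjugate, up to a scalar, to $H-\eta'\hbar C_1$. Classical multiplication has discriminant zero. Hence $g=-\eta\eta'$ is a root of $g(1+g)$, and so $\eta=\eta'$. ∎

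## 6. Proofs of the main theorems

*Proof of Theorem A.* On $Y$ we have, up to a scalar,
$$\sum_ia_ic_1(\mathcal V_i)=\Big(\sum_ia_i\Big)D_0+\sum_{j\ge1}a_jD_j.$$
By Section 4, the characteristic polynomial of $D*$ on $Y$ has nonzero discriminant. By Proposition 5.1, this discriminant is an element of $\Bbbk(q)$ that does not depend on $\theta$. This proves simple spectrum on every $\mathfrak M_\theta$.

Let $d$ be the rank of the cohomology, and let $M_D$ be the operator $D*$. Its minimal polynomial has degree $d$. A linear relation among the vectors
$$v_j=M_D^{\,j}\,1=D^{*j},\qquad 0\le j<d,$$
would give a polynomial of smaller degree annihilating $M_D$. So the $v_j$ form a basis. They are defined over $\Bbbk(q)$, and multiplication by $v_j$ is $M_D^{\,j}$. Hence the whole product is defined over $\Bbbk(q)$, and $D$ generates the ring. ∎

The last paragraph also proves the following.

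> $(\dagger)$ Over any extension field of $\Bbbk(q)$, the product $*$ is the only associative product with unit $1$ in which multiplication by $D$ is $M_D$.

From now on take $D=\sum_ic_1(\mathcal V_i)$, to which Theorem A applies for every $m\ge1$.

*Proof of Theorem B.* Work over the fraction field of $\Bbbk[[q_0,\dots,q_n]]$. Define a product $\circ$ on the cohomology of $X$ by
$$\int_X(\gamma_1\circ\gamma_2)\cup\gamma_3=\langle\gamma_1,\gamma_2,\gamma_3\rangle'_{\mathcal S\times\mathbb P^1}.$$
The degeneration formula [Z, §3.2] says that, when $\mathbb P^1$ degenerates into two components, the reduced series are glued using the Poincaré pairing. Applied to two degenerations of $\mathbb P^1$ with four marked points, it shows that $\circ$ is associative. By (3), the class $1$ is a unit and multiplication by $D$ is $M_D$. By $(\dagger)$, the products $\circ$ and $*$ coincide.

This proves the case $r=3$. For larger $r$, degenerate $\mathbb P^1$ to a chain of $r-2$ rational curves, each with three special points. Rationality follows from Theorem A. ∎

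The resulting evaluation is explicit. Write $\gamma_j=P_j(M_D)\,1$ with $P_j\in\Bbbk(q)[z]$. Then
$$\langle\gamma_1,\dots,\gamma_r\rangle'_{\mathcal S\times\mathbb P^1}=\int_X(P_1\cdots P_r)(M_D)\,1 .$$

*Proof of Theorem C.* By Proposition 5.1, $F\circ(D*_X)\circ F^{-1}=(D+\sigma)*_Y$ for some scalar $\sigma$. Applying both sides to $1=F(1)$ gives $F(D)=D+\sigma$. So the product on $H^*_T(X)\otimes\Bbbk(q)$ pulled back from $*_Y$ has unit $1$, and multiplication by $D$ in it is $M_D$. By $(\dagger)$, $F$ is a ring isomorphism. It preserves $1$ and the pairing, so it preserves integrals.

The proof of Theorem B applies equally to the series $Q^{-m}\langle\cdots\rangle'_{S\times\mathbb P^1}$, with (2) in place of (3). The factor $Q^{-m}$ absorbs the shift of Euler characteristic in the degeneration formula. Therefore, as rational functions,
$$Q^{-m}\langle F\gamma_1,\dots,F\gamma_r\rangle'_{S\times\mathbb P^1}=\int_YF\gamma_1*\cdots*F\gamma_r=\int_X\gamma_1*\cdots*\gamma_r=\langle\gamma_1,\dots,\gamma_r\rangle'_{\mathcal S\times\mathbb P^1}.\qquad∎$$

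## References

[B] K. Behrend, *The product formula for Gromov–Witten invariants*, J. Algebraic Geom. 8 (1999).

[Ch] W. K. Cheong, *Orbifold quantum cohomology of the symmetric product of $\mathcal A_r$*, arXiv:0910.0629.

[Fr] I. Frenkel, *Two constructions of affine Lie algebra representations and boson–fermion correspondence in quantum field theory*, J. Funct. Anal. 44 (1981).

[Ku] A. Kuznetsov, *Quiver varieties and Hilbert schemes*, Mosc. Math. J. 7 (2007).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[M] D. Maulik, *Gromov–Witten theory of $\mathcal A_n$-resolutions*, Geom. Topol. 13 (2009); arXiv:0802.2681.

[MOb1] D. Maulik and A. Oblomkov, *Quantum cohomology of the Hilbert scheme of points on $\mathcal A_n$-resolutions*, J. Amer. Math. Soc. 22 (2009), 1055–1091; arXiv:0802.2737.

[MOb2] D. Maulik and A. Oblomkov, *Donaldson–Thomas theory of $\mathcal A_n\times\mathbb P^1$*, Compos. Math. 145 (2009); arXiv:0802.2739.

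[MO] D. Maulik and A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019); arXiv:1211.1287.

[N1] D. Nesterov, *Quasimaps to moduli spaces of sheaves*, arXiv:2111.11417.

[N2] D. Nesterov, *On the Hilbert–Chow crepant resolution conjecture*, arXiv:2601.03036.

[OP1] A. Okounkov and R. Pandharipande, *Quantum cohomology of the Hilbert scheme of points in the plane*, Invent. Math. 179 (2010), 523–557.

[OP2] A. Okounkov and R. Pandharipande, *The local Donaldson–Thomas theory of curves*, Geom. Topol. 14 (2010).

[Z] Z. Zhou, *Donaldson–Thomas theory of $[\mathbb C^2/\mathbb Z_{n+1}]\times\mathbb P^1$*, arXiv:1510.00871.

[ZZ] Z. Zhou and Z. Zong, *Gromov–Witten theory of $[\mathbb C^2/\mathbb Z_{n+1}]\times\mathbb P^1$*, arXiv:1612.00652.
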